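# Near-Optimal Bounds for Universal 1-Bit Compressive Sensing with Arbitrary Measurement Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A universal 1-bit compressive sensing (CS) scheme for support recovery is a matrix $A$ such that $\mathrm{sign}(Ax)$ determines $\mathrm{supp}(x)$ for every $x$ in a given class. For $k$-sparse signals in $\mathbb R^n$ with dynamic range $R$, Bansal, Bhattacharyya, Chaturvedi and Scarlett showed that an i.i.d. Gaussian matrix needs $\tilde\Omega(Rk^{3/2})$ rows, under scaling assumptions on $k$ and $R$. We prove that for all $R\ge2$ and $k\le n$, *every* real matrix needs $\tilde\Omega(\min\{n,k^2,Rk^{3/2}\})$ rows. This matches known upper bounds up to logarithmic factors, and it holds even for nonnegative signals. In contrast, we show that $O(k\log k\log n)$ rows suffice for binary signals, for which the best previous bound was $O(k^{3/2}\log(n/k))$. We also sharpen the Gaussian lower bound to $\Omega(Rk^{3/2}\log(en/k))$ for all $R\ge1$.

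## I. Introduction

In 1-bit CS [1], a signal $x\in\mathbb R^n$ is observed through $\mathrm{sign}(Ax)$, where $A\in\mathbb R^{m\times n}$ has rows $a_1,\dots,a_m$ and $\mathrm{sign}(0)=1$. We study the $k$-sparse signals of dynamic range at most $R$:
$$\mathcal X_k(R)=\{x\in\mathbb R^n:\ \|x\|_0\le k,\ \ |x_l|\le R|x_{l'}|\text{ for all }l,l'\in\mathrm{supp}(x)\}.$$

Bansal et al. [2] assumed that $k\le n^{2/3-\epsilon}$ and $R\le\min\{n^{\epsilon/2},k^{1/2-\epsilon}\}$. They proved that an i.i.d. Gaussian matrix fails at universal support recovery on $\mathcal X_k(R)$ with probability at least $1/3$ when
$$m<cR\,(k/\log k)^{3/2}\min\{R^2,\log^2k\}.\tag{1}$$
This does not rule out a better design. For arbitrary matrices and constant $R$, the best earlier lower bound we know of is the counting bound $\Omega(k\log(n/k))$. Two questions remain:

1. Can any matrix substantially beat $Rk^{3/2}$, apart from the known designs with $O(n)$ or $\tilde O(k^2)$ rows?
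2. Do binary signals require about $k^{3/2}$ measurements? This was asked in [2], and the gap is recorded as open in the recent work [3].

We show that the answer to the first question is no for $R\ge2$, and that the answer to the second is also no.

### A. Technical Overview

**Definition 1.** A matrix $A$ is *valid* for a class of signals if $\mathrm{sign}(Ax)\ne\mathrm{sign}(Ay)$ whenever $x$ and $y$ belong to the class and have different supports.

**Theorem 1** (Informal; see Theorem 2). *For $R\ge2$, every matrix that is valid for $\mathcal X_k(R)$ has $\tilde\Omega(\min\{n,k^2,Rk^{3/2}\})$ rows.*

We look for a signal $x$ and a vector $z$ such that $x_j=0$, $z_j=1$, and no measurement hyperplane separates $x$ from $x+z$. For Gaussian matrices one can take $z=e_j$ and choose $x$ far from every hyperplane. A designed matrix can prevent this by packing many nearly parallel hyperplanes closely together. We therefore combine two mechanisms.

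- **Cancellation.** We identify a subspace that contains the overrepresented row directions and has dimension $O(W)$, with $W$ slightly below $k$. Small entries of $z$ on $\mathrm{supp}(x)$ cancel the effect of $e_j$ on this subspace.
- **Pushing.** Each remaining direction carries the weight of only about $m/W$ rows. A random walk then moves $x$ away from all the hyperplanes, giving each row a margin of about $W/m$ times its typical value.

For a row with entries of size one, the typical value is $R\sqrt k$ and the required margin is one. This suggests the threshold $m\approx Rk^{3/2}$.

The difficulty is that rows may be sparse or have entries of very different sizes, while $x$ must stay sparse and of bounded dynamic range. We split off the large entries of each row by a fixed-point argument. We then design the steps of the walk in all $n$ coordinates, and only afterwards sample the support, favoring the coordinates that the walk uses most.

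### B. Other Related Work

Without a bound on the dynamic range, $\tilde\Theta(k^2)$ measurements are necessary and sufficient when $n$ is large [4]. Theorem 2 shows that dynamic range $\sqrt k$ is already this hard, up to logarithmic factors. The lower bounds for Euclidean recovery in [4], [5] do not give bounds for support recovery, because the confusable signals may have the same support. Approximate support recovery is studied in [6], and approximately sparse signals under sub-Gaussian matrices in [7].

For binary signals, upper bounds of order $\tilde O(k^{3/2})$ follow from [5], [6], [8]. Chung, Matsumoto and Mazumdar [3] relate $\{\pm1\}$-valued designs to splitting systems, for which they prove an $\Omega(k)$ lower bound.

Our reduction extends the balancing reduction of [2]. The pushing step is a randomized relative of Bang's plank lemma [9], and it repairs one violated constraint at a time in the manner of Moser and Tardos [10]. Yehuda and Yehudayoff [11] combined Bang's lemma with a matrix decomposition to study slicing of the hypercube, and Xie [12] developed that approach using optimized quadratic forms. Our decomposition is a regularized and clipped form of Forster's isotropic position [13]. The sampling step adapts leverage-score sampling [14], and the binary design uses expanders in the way familiar from linear sparse recovery [15].

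## II. Preliminaries

Logarithms are natural, $\|\cdot\|$ is the Euclidean norm, $e_l$ is a standard basis vector, and $\odot$ is the entrywise product. We write $\mathrm{sgn}$ for the sign function with $\mathrm{sgn}(0)=0$.

### A. Useful Technical Tools

Besides Brouwer's fixed-point theorem, we use three standard results.

- **Vector Bernstein inequality** [16]. Let $Z_l$ be independent mean-zero vectors in a Euclidean space, with $\|Z_l\|\le B$ and $\sum_l\mathbb E\|Z_l\|^2\le B^2$. Then $\Pr[\|\sum_lZ_l\|>tB]\le2e^{-t/3}$ for $t\ge1$.
- **Matrix Chernoff inequality** [17]. Let $Z_l$ be independent $d\times d$ matrices with $0\preceq Z_l\preceq BI$ and $\sum_l\mathbb EZ_l\succeq\frac34I$. Then $\sum_lZ_l\succeq\frac12I$ except with probability $de^{-1/(24B)}$.
- **Lossless expanders** [18, Ch. 13]. For $n\ge2$ and $t\ge1$, there is a $0/1$ matrix with $n$ columns, $O(t\log n)$ rows, and exactly $d\ge1$ ones per column, such that every set $U$ of at most $2t$ columns meets at least $\frac{15}{16}d|U|$ rows.

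### B. Upper Bounds for Bounded Dynamic Range Signals

The $2n$ rows $\pm e_l$ form a valid matrix, and [4] gives one with $O(k^2\log n)$ rows. As observed in [2], applying [5, Thm. 2] with accuracy $\Theta(1/(R\sqrt k))$ shows that $O(Rk^{3/2}\log(nR))$ Gaussian rows suffice. Hence $\mathcal X_k(R)$ has a valid matrix with
$$m=O\big(\min\{n,\ k^2\log n,\ Rk^{3/2}\log n\}\big).\tag{2}$$

## III. Lower Bound for Arbitrary Measurement Matrices

**Theorem 2.** *There is an absolute constant $c>0$ such that the following holds. Let $3\le k\le n$ and $R\ge1+(\log k)^{-1/2}$. If $A\in\mathbb R^{m\times n}$ is valid for the nonnegative signals in $\mathcal X_k(R)$, then*
$$m\ge\frac{c\,\min\{n,\ k^2,\ Rk^{3/2}\}}{\log^{18}k}.$$
*The same holds for measurements $\mathrm{sign}(Ax-t)$ with any fixed thresholds $t\in\mathbb R^m$.*

We note the following.

- Together with (2), the theorem determines the optimal number of measurements up to a factor $O(\log^{18}k\,\log n)$. We have not optimized the exponent 18.
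- Some lower bound on $R$ is needed, since Theorem 5 shows that the statement is false at $R=1$.
- For arbitrary matrices, we do not settle the range $1<R<1+(\log k)^{-1/2}$, or signed signals with $R=1$.

### A. Reduction From Balancing

**Definition 2.** A matrix $A$ is *$(k',\Delta)$-unbalanced* if there are a set $S\subseteq[n]$ with $|S|\le k'$, an index $j\notin S$, and a vector $z$ with $\mathrm{supp}(z-e_j)\subseteq S$ that have the following property. For every $\theta\in\mathbb R^m$, some $h$ supported on $S$ satisfies
$$\|h\|_\infty+\|z-e_j\|_\infty\le\Delta,\qquad|\theta_i+\langle a_i,h\rangle|\ge2|\langle a_i,z\rangle|\quad\text{for all }i\in[m].$$

**Lemma 1.** *Let $k\le n$, and suppose that $A$ is $(k-1,\frac{R-1}2)$-unbalanced. Then for every $t\in\mathbb R^m$ there are nonnegative $x,y\in\mathcal X_k(R)$ with different supports and $\mathrm{sign}(Ax-t)=\mathrm{sign}(Ay-t)$.*

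*Proof.* Enlarge $S$ to $k-1$ elements, avoiding $j$. Put $x_0=\frac{R+1}2\mathbf 1_S$, and take the vector $h$ corresponding to $\theta=Ax_0-t$. Set $x=x_0+h$ and $y=x+z$. Both signals have entries in $[1,R]$ on $S$. Outside $S$ they vanish, except that $y_j=1$. Passing from $x$ to $y$ changes $\langle a_i,x\rangle-t_i$ by at most half of its absolute value, so no sign changes. ∎

### B. Proof of Theorem 2

We use the following result, which is proved in Section IV.

**Theorem 3.** *Let $C_0$ be a sufficiently large absolute constant, let $n\ge3$ and $L\ge C_0\log n$, and let $m,N,W$ be positive integers with*
$$2\le N\le W\le LN^2,\qquad n\ge L^5NW,\qquad m\le NW/L^6.\tag{3}$$
*Then every $A\in\mathbb R^{m\times n}$ is $(8L^5W,\ N/\sqrt W)$-unbalanced.*

*Proof of Theorem 2.* By decreasing $c$, we may assume that $k$ is large. Let $\mu=\min\{n,k^2,Rk^{3/2}\}$. Deleting columns preserves validity, so we may assume that $n\le k^2$. Put
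$$L=2C_0\log k,\qquad k_0=\min\{k,n^{2/3}\},\qquad\lambda=\mu/k_0^{3/2}.$$
Considering the cases $n\le k^{3/2}$ and $n>k^{3/2}$ separately gives $1\le\lambda\le\min\{R,\sqrt{k_0}\}$. Choose
$$W=\lfloor k_0/L^6\rfloor,\qquad N=\min\big\{W,\ \lceil\lambda\sqrt{W/L}\,\rceil\big\}.$$
Since $k_0\ge k^{2/3}$, we have $W\ge k_0/(2L^6)\ge4L$. Thus $2\le\sqrt{W/L}\le N\le2\lambda\sqrt{W/L}$, and
$$L^5NW\le2\mu L^{-9/2}\le n,\qquad NW\ge\min\{W^2,\lambda W^{3/2}L^{-1/2}\}\ge\frac{\mu}{4L^{12}}.$$
So (3) holds whenever $m\le\mu/(4L^{18})$.

Moreover, $8L^5W\le k-1$. Since $R/(R-1)\le1+\sqrt{\log k}\le\sqrt L/4$, we also have $N/\sqrt W\le2R/\sqrt L\le(R-1)/2$. For such $m$, Theorem 3 and Lemma 1 show that $A$ is not valid. ∎

## IV. Proof of Theorem 3 (Lower Bound for Balancing)

Throughout this section, $L$ exceeds any absolute constant that we need. Set
$$\epsilon=L^{-6},\qquad\Lambda=m/W,\qquad\tau=2\sqrt{W/n},\qquad\zeta=\sqrt n/N.$$
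The assumptions (3) give
$$\Lambda\le\epsilon N\le W,\qquad Lm/n\le\epsilon,\qquad\tau\le L^{-2},\qquad\zeta^2\tau^2\le4L,\qquad W\tau^4\le16L^{-9}.\tag{4}$$
We also fix a regularization parameter $\eta>0$, which will tend to zero at the end.

### A. A Random Walk That Creates Margins

**Lemma 2.** *Let $\mathcal I$ be a set of at most $n$ indices. For $i\in\mathcal I$, let $\bar a_i,d_i\in\mathbb R^n$ and let $N_i$ be a positive integer. Define $\|y\|_*^2=\sum_{i\in\mathcal I}\langle y,d_i\rangle^2/N_i$, and suppose that*
$$g_i:=\langle\bar a_i,d_i\rangle>4\sqrt L\,\|\bar a_i\|_*\qquad(i\in\mathcal I).$$
*Then for any real numbers $\bar\theta_i$, there is a vector $\bar h$ in the span of the $d_i$ with*
$$|\bar\theta_i+\langle\bar a_i,\bar h\rangle|\ge\frac{g_i}{4N_i}\quad(i\in\mathcal I),\qquad|\bar h_l|\le\sqrt L\,\|e_l\|_*\quad(l\in[n]).$$

*Proof.* Start from $\bar h=0$. At each step, take the first index $i$ whose margin inequality fails, and add $\pm d_i/N_i$ with a fresh uniform sign. Stop when no margin inequality fails, or when some index $i$ has been used $N_i$ times.

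Consider a sum of the random signs in which each coefficient is determined by the past, and the squared coefficients always total at most $\sigma^2$. By the usual exponential supermartingale, its absolute value exceeds $\sqrt L\sigma$ with probability at most $2e^{-L/2}$. Since index $i$ is used at most $N_i$ times, this applies to the final value of $\langle y,\bar h\rangle$ with $\sigma=\|y\|_*$.

Fix $i$, and let $Y_t$ be the value of $\bar\theta_i+\langle\bar a_i,\bar h\rangle$ after $t$ steps. Let $M_i$ be the sum of $\mathrm{sign}(Y_t)(Y_{t+1}-Y_t)$ over the steps that do not use $i$. The same tail bound applies to $M_i$ with $\sigma=\|\bar a_i\|_*$. As $6ne^{-L/2}<1$, some outcome satisfies
$$|\bar h_l|\le\sqrt L\|e_l\|_*,\qquad\max\{|\langle\bar a_i,\bar h\rangle|,|M_i|\}\le\sqrt L\|\bar a_i\|_*\qquad\text{for all }l,i.$$

A step that uses $i$ increases $|Y_t|$ by at least $g_i/N_i-2|Y_t|\ge g_i/(2N_i)$. Any other step satisfies $|Y_{t+1}|-|Y_t|\ge\mathrm{sign}(Y_t)(Y_{t+1}-Y_t)$. If $i$ was used $n_i$ times, summing over all steps gives
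$$\frac{n_ig_i}{2N_i}\le|\langle\bar a_i,\bar h\rangle|+|M_i|<\frac{g_i}2.$$
Thus $n_i<N_i$ for every $i$, so the walk stopped because all the margin inequalities held. ∎

### B. Decomposition of the Rows

After rescaling rows and columns, we split each row into a regular part $b_i$ and a sparse part $r_i$. The entries of $r_i$ may be arbitrarily large.

**Lemma 3.** *There exist a vector $\gamma\in[0,1]^n$ with at least $n/2$ entries equal to one, numbers $\sigma_i\ge\eta$, vectors $b_i,r_i,u_i\in\mathbb R^n$, and an orthogonal projection $\Pi$ with the following properties. Write*
$$\|s\|_H^2=\|s\|^2+\Lambda^{-1}\sum_i\langle b_i,s\rangle^2,\qquad w_i=(I-\Pi)b_i.$$
*For all $i\in[m]$, $l\in[n]$ and $s\in\mathbb R^n$:*

- **(a)** $\gamma\odot a_i=\sigma_i(b_i+r_i)$ *and* $0\le\langle b_i,u_i\rangle\le1$. *If $\sigma_i>\eta$, then $\langle b_i,u_i\rangle=1$.*
- **(b)** $\|u_i\|_H\le1$ *and* $\|u_i\|_\infty\le\tau$. *If $r_{il}\ne0$, then $u_{il}=\tau\,\mathrm{sgn}(r_{il})$.*
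- **(c)** *At most $\Lambda$ of the vectors $r_1,\dots,r_m$ are nonzero at coordinate $l$.*
- **(d)** $|\langle b_i,s\rangle|\le\|s\|_H$, $\ \|(I-\Pi)s\|_H\le\sqrt2\|s\|$, *and* $\|\Pi e_l\|\le\tau$.
- **(e)** $\|w_i\|\le\sqrt2$ *and* $\|w_i\|_\infty\le2\tau$.

*Proof.* Given an $n\times n$ matrix $M\succeq0$ and $\gamma\in[0,1]^n$, put $H=I+M$ and $K=I-H^{-1}$. Let $u_i$ maximize
$$\langle\gamma\odot a_i,u\rangle-\tfrac\eta2u^THu\qquad\text{subject to}\qquad u^THu\le1,\quad\|u\|_\infty\le\tau,$$
and put $b_i=Hu_i$. The objective is strictly concave, and the compact convex feasible set varies continuously with $M$. Hence $u_i$ and $b_i$ are continuous functions of $(M,\gamma)$.

The origin is strictly feasible, so the Karush–Kuhn–Tucker conditions give $\gamma\odot a_i=\sigma_i(b_i+r_i)$. Here $\sigma_i\ge\eta$, with equality unless $u_i^THu_i=1$, and $r_i$ lies in the normal cone of the cube at $u_i$. This gives (a) and the last two assertions of (b). Taking the inner product with $u_i$ gives $\tau\sigma_i\|r_i\|_1\le\tau\|a_i\|_1$. Therefore $\|b_i\|_1\le2\|a_i\|_1/\eta$, uniformly in $(M,\gamma)$.

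Consider the continuous map
$$M\mapsto\Lambda^{-1}\sum_ib_ib_i^T,\qquad\gamma_l\mapsto\text{the point of }[0,1]\text{ nearest to }\gamma_l+\tau^2/2-K_{ll}.$$
For large $B$, it sends the compact convex set $\{M\succeq0:\mathrm{tr}\,M\le B\}\times[0,1]^n$ into itself. Take a fixed point. Then $\|s\|_H^2=s^THs$, so $\|u_i\|_H\le1$ and $|\langle b_i,s\rangle|=|u_i^THs|\le\|s\|_H$. Also,
$$K=H^{-1}M=\Lambda^{-1}\sum_iu_ib_i^T,\qquad\mathrm{tr}\,K\le m/\Lambda=W.\tag{5}$$

Suppose that $K_{ll}>\tau^2/2$. The fixed-point equation forces $\gamma_l=0$. Then $b_{il}=-r_{il}$, so $u_{il}b_{il}\le0$ for every $i$. By (5) we get $K_{ll}\le0$, a contradiction. Hence $K_{ll}\le\tau^2/2=2W/n$ for all $l$. Equality must hold whenever $\gamma_l<1$, so by (5) there are at most $n/2$ such coordinates.

Next, $\sum_iu_iu_i^T=\Lambda KH^{-1}\preceq\Lambda K$. Thus $\sum_iu_{il}^2\le\Lambda\tau^2/2$, which together with (b) gives (c).

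Let $\Pi$ project onto the eigenspaces of $H$ with eigenvalue greater than $2$. Then $\Pi\preceq2K$, and $H\preceq2I$ on $\ker\Pi$. This gives the rest of (d), as well as $\|w_i\|^2\le2u_i^THu_i\le2$.

Finally, $w_i-u_i=\phi(H)u_i$, where $\phi(x)=x-1$ on $[1,2]$ and $\phi(x)=-1$ for $x>2$. Since $\phi(x)^2\le2(1-1/x)$ for $x\ge1$, we have $\|\phi(H)e_l\|^2\le2K_{ll}\le\tau^2$. So $|w_{il}-u_{il}|\le\tau$, which proves (e). ∎

By (d), every $y$ in the range of $\Pi$ satisfies $\|y\|_\infty\le\tau\|y\|$. We use this repeatedly.

### C. Choice of the Index $j$

For each $i$, order the coordinates by decreasing $|r_{il}|$, breaking ties arbitrarily. Let $\mathrm{pos}_i(l)\in[n]$ be the position of $l$ in this order. We have
$$\sum_l\sum_iw_{il}^2\le2m,\qquad\sum_l\sum_i\frac1{\mathrm{pos}_i(l)}\le m(1+\log n).$$
By Markov's inequality, each of the following two conditions fails for at most $n/5$ indices. So some $j$ with $\gamma_j=1$ satisfies both:
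$$\sum_iw_{ij}^2\le\frac{10m}n,\qquad\sum_i\frac1{\mathrm{pos}_i(j)}\le\frac{5m(1+\log n)}n\le\frac{Lm}{2n}.\tag{6}$$
Fix this $j$. By (4) and (6), $\mathrm{pos}_i(j)\ge2$ for all $i$.

Let $\mathcal I_0=\{i:r_{ij}\ne0\}$, so that $|\mathcal I_0|\le\Lambda$. For $i\in\mathcal I_0$, let $J_i$ be the set of coordinates that precede $j$ in the $i$th order. Thus $|r_{il}|\ge|r_{ij}|>0$ for $l\in J_i$. Put
$$\rho_i=|J_i|,\qquad N_i=\min\{N,\rho_i\},\qquad q_i=\frac{N_i\zeta}{\rho_i}\mathbf 1_{J_i}.$$
For $i\notin\mathcal I_0$, put $J_i=\emptyset$, $N_i=N$ and $q_i=0$. From (6),
$$\sum_{i\in\mathcal I_0}1/\rho_i\le Lm/n\le\epsilon.\tag{7}$$

By (4) and (7), any nonnegative numbers $y_i$ satisfy $\sum_iy_i/N_i\le\epsilon(\Lambda^{-1}\sum_iy_i+\max_iy_i)$. With Lemma 3(c) and (d), this gives, for all $l$ and $s$,
$$\sum_i\frac1{N_i}\le2\epsilon W,\qquad\sum_{i:\,r_{il}\ne0}\frac1{N_i}\le2\epsilon,\qquad\sum_i\frac{\langle b_i,s\rangle^2}{N_i}\le2\epsilon\|s\|_H^2.\tag{8}$$
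We also have
$$\sum_iN_i\zeta^2w_{ij}^2\le10\epsilon W,\qquad\sum_i\frac{\|q_i\|^2}{N_i}\le\epsilon LW,\qquad\sum_i\frac{q_{il}^2}{N_i}\le\epsilon\zeta^2.\tag{9}$$
The first two bounds in (9) follow from (6), (7), $N_i\zeta^2\le n/N$ and $m/N\le\epsilon W$. The third follows from (7) and $N_i\le\rho_i$.

### D. Construction of the Steps

We now choose a scale $f_i$ for each row and a scale $\beta_l$ for each coordinate. These must bound the fluctuations caused by the steps, while the steps themselves depend on the scales. For nonnegative $f\in\mathbb R^m$ and $\beta\in\mathbb R^n$, define
$$v_i=\mathrm{sgn}(r_i)\odot(\beta+q_i),\qquad s_i=f_iu_i+(I-\Pi)v_i\qquad(i\in[m]).$$
Let $X$ be the $n\times m$ matrix with columns $L^2s_i/\sqrt{N_i}$. Separately, put $s_0=\sqrt n\,\Pi e_j$. Sums over $i$ always run over $[m]$.

**Lemma 4.** *There are nonnegative $f$ and $\beta$ with*
$$\sum_if_i^2/N_i\le W,\qquad\|\beta\|^2\le L^5W,\qquad\|\beta\|_\infty\le1/\tau\tag{10}$$
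*such that, for all $i$ and $l$,*
$$f_i^2=1+N_i^2\zeta^2w_{ij}^2+16\|v_i\|^2+\|X^Tb_i\|^2,\tag{11}$$
$$\beta_l^2=L^4\tau^2+s_{0l}^2+\sum_{i:\,l\in J_i}L/\rho_i+\|X^Te_l\|^2.\tag{12}$$

*Proof.* Let $\tilde f_i$ and $\tilde\beta_l$ be the square roots of the right-hand sides. By Brouwer's theorem, it suffices to show that $(f,\beta)\mapsto(\tilde f,\tilde\beta)$ preserves the compact convex set of nonnegative pairs satisfying (10).

On this set, (8), (9) and Lemma 3(b), (d) give
$$\sum_i\frac{\|v_i\|^2}{N_i}\le4\epsilon L^5W+2\epsilon LW\le\frac{5W}L,\qquad\sum_i\frac{\|s_i\|_H^2}{N_i}\le\sum_i\frac{2f_i^2+4\|v_i\|^2}{N_i}\le3W.$$
Hence $\|X\|_F^2\le3L^4W$. Applying the last bound in (8) to each column of $X$ gives $\sum_i\|X^Tb_i\|^2/N_i\le6\epsilon L^4W$. Using also $\|s_0\|^2\le n\tau^2=4W$ and $|\mathcal I_0|\le W$, we obtain
$$\sum_i\tilde f_i^2/N_i\le12\epsilon W+80W/L+6W/L^2\le W,$$
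$$\|\tilde\beta\|^2\le4L^4W+4W+LW+3L^4W\le L^5W.$$

For the last condition in (10), note that
$$|s_{il}|\le\tau f_i+\tau\|v_i\|+\beta_l\mathbf 1\{r_{il}\ne0\}+q_{il}.\tag{13}$$
So (8), (9) and (4) give
$$\tau^2\|X^Te_l\|^2\le4L^4\big(2W\tau^4+2\epsilon+\epsilon\zeta^2\tau^2\big)=O(1/L).$$
Since $|s_{0l}|\le\sqrt n\,\tau^2$, the other terms of $\tau^2\tilde\beta_l^2$ total at most $L^4\tau^4+4W\tau^4+L\epsilon\tau^2=O(1/L)$. Thus $\tilde\beta_l\le1/\tau$. ∎

Fix such $f$ and $\beta$. Call a matrix with $n$ rows, or a column vector, *dominated* if its $l$th row has norm at most $\beta_l$ for every $l$. Call it *flat* if every row has norm at most $\tau$.

By (12), $\beta_l\ge L^2\tau$, so flat implies dominated. Also by (12), $X$ and $s_0$ are dominated. In addition,
$$s_i/(2f_i)\text{ is dominated and has norm at most }1.\tag{14}$$
To see this, note that (11) gives $f_i\ge1$ and $\|v_i\|\le f_i/4$, so $\|s_i\|\le2f_i$. For $l\in J_i$, (12) gives $q_{il}=\|q_i\|/\sqrt{\rho_i}\le\|v_i\|\beta_l$. Then (13) yields $|s_{il}|\le2f_i\beta_l$.

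### E. Sampling the Support

The next lemma provides a linear map $T$ that moves all the steps onto one small support.

**Lemma 5.** *There are a set $S\not\ni j$ with $|S|\le8L^5W$, an $n\times n$ matrix $T$ whose rows outside $S$ vanish, and numbers $\bar D_l\ge0$ with $\bar D_l\beta_l\le1/\tau$, such that for all $i\in[m]$, $l\in[n]$ and $Y\in\{X,s_0\}$,*
$$\|Y^T(T-I)^Tb_i\|\le3L,\qquad\|Y^TT^Te_l\|\le2\bar D_l\beta_l,\tag{15}$$
$$|\langle b_i,(T-I)s_i\rangle|\le6f_i/L,\qquad|(Ts_i)_l-\bar D_ls_{il}|\le4\bar D_l\tau f_i/L,\tag{16}$$
$$\sum_{l\in J_i}\bar D_l\ge\rho_i/2\qquad\text{if }i\in\mathcal I_0.\tag{17}$$

*Proof.* Put $p_l=\min\{1,\beta_l^2\}$. Let $D$ be a random diagonal matrix with $D_j=0$. Its other diagonal entries are independent, with $D_l=1/p_l$ with probability $p_l$ and $D_l=0$ otherwise. Call an event *likely* if it fails with probability $O(ne^{-L/24})$. We will use $O(n^2)$ likely events, so all of them hold with probability at least $0.9$.

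*Estimates for one sample.* For fixed $Y$ and $y$ with $\|y\|\le1$, the following are likely:
$$\|Y^T(D-I)y\|\le\begin{cases}L&\text{if }Y\text{ is dominated and }y\text{ is flat},\\1/L&\text{if }Y\text{ is flat and }y\text{ is dominated}.\end{cases}\tag{18}$$
Indeed, write the vector as $\sum_l(D_l-1)y_lY^Te_l$. Take $B=1$ in the first case and $B=L^{-2}$ in the second. A term with $l\ne j$ vanishes if $p_l=1$. Otherwise it has mean zero and norm at most $\tau/\beta_l\le L^{-2}$. The second moments of these terms total at most $\sum_ly_l^2\|Y^Te_l\|^2/\beta_l^2\le B^2$. The term $l=j$ has norm at most $\tau\beta_j\le1$ in the first case and at most $\tau\le L^{-2}$ in the second. The vector Bernstein inequality with $t=L-1$ now gives (18).

It is also likely that $\Pi D\Pi\succeq\Pi/2$. This is the matrix Chernoff inequality on the range of $\Pi$: the summands $D_l\Pi e_le_l^T\Pi$ have norm at most $\tau^2/p_l\le L^{-4}$, and their expectations sum to at least $(1-\tau^2)\Pi$.

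For $i\in\mathcal I_0$, (7) and (12) give $p_l\ge L/\rho_i$ on $J_i$. By the scalar case of the same inequality, $\sum_{l\in J_i}D_l\ge\rho_i/2$ is likely.

*Correction by a second sample.* Let $D'$ be an independent copy of $D$, and let $P'$ be the pseudoinverse of $\Pi D'\Pi$. Define
$$T_1=D+D'P'(I-D).$$
Condition on any $D'$ for which $\Pi D'\Pi\succeq\Pi/2$ and $\|\Pi(D'-I)w_i\|\le2/L$ for all $i$. The latter events are likely by (18), applied to $Y=\Pi$ and $y=w_i/2$. Then $\|P'\|\le2$ and $P'D'\Pi=\Pi$. Since $T_1-I=(I-D'P')(D-I)$ and $\Pi w_i=0$, we get
$$(T_1-I)^Tb_i=(D-I)w_i',\qquad\text{where }w_i'=w_i-P'\Pi(D'-I)w_i,$$
$$(T_1-D)^Te_l=D'_l\,(I-D)P'e_l.$$
The vectors $w_i'-w_i$ and $P'e_l$ lie in the range of $\Pi$, and their norms are at most $4/L$ and $2\tau$ respectively. Hence $w_i'/3$ and $P'e_l/(2\tau)$ are flat, have norm at most one, and do not depend on $D$.

Pair these flat vectors with $Y\in\{X,s_0\}$ in the first case of (18), and with $s_i/(2f_i)$ in the second case, using (14). This shows that the following are likely:
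$$\|Y^T(T_1-I)^Tb_i\|\le3L,\qquad\|Y^TT_1^Te_l\|\le D_l\beta_l+2L\tau D_l',$$
$$|\langle b_i,(T_1-I)s_i\rangle|\le6f_i/L,\qquad|(T_1s_i)_l-D_ls_{il}|\le4D_l'\tau f_i/L.$$

*Symmetrization.* Define $T_2$ by exchanging the roles of $D$ and $D'$. Put
$$T=\tfrac12(T_1+T_2),\qquad\bar D_l=\tfrac12(D_l+D_l'),\qquad S=\{l:\bar D_l>0\}.$$
Averaging the estimates, and using $2L\tau\le\beta_l$, gives (15)–(17). We also have $\bar D_l\beta_l\le\max\{\beta_l,1/\beta_l\}\le1/\tau$. Finally, $\mathbb E|S|\le2\|\beta\|^2\le2L^5W$, so $|S|\le8L^5W$ with probability at least $3/4$. Some outcome therefore has all the required properties. ∎

### F. Completing the Proof

Define
$$\bar a_i=b_i+r_i,\qquad d_i=Ts_i,\qquad g_i=\langle\bar a_i,d_i\rangle,\qquad\bar z=e_j-Ts_0/\sqrt n,$$
$$F_i=\sum_l|r_{il}|\bar D_l\beta_l,\qquad\Gamma_i=f_i+F_i+N_i\zeta|r_{ij}|.$$
We compare three quantities with $\Gamma_i$.

**The effect of a row's own step.** If $r_{il}\ne0$, Lemma 3(b) and $\|v_i\|\le f_i/4$ give
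$$\mathrm{sgn}(r_{il})s_{il}\ge\tau f_i+\beta_l+q_{il}-\tau\|v_i\|\ge\tfrac34\tau f_i+\beta_l+q_{il}.$$
By (16), $\mathrm{sgn}(r_{il})d_{il}\ge\bar D_l(\beta_l+q_{il})$. Multiplying by $|r_{il}|$, summing over $l$ and using (17), we get
$$\langle r_i,d_i\rangle\ge F_i+\tfrac12N_i\zeta|r_{ij}|.$$
By (16) and Lemma 3(e),
$$\langle b_i,d_i\rangle\ge f_i\langle b_i,u_i\rangle+\langle w_i,v_i\rangle-6f_i/L\ge f_i\big(\langle b_i,u_i\rangle-\tfrac12\big).$$
Hence $g_i\ge\Gamma_i/2-f_i(1-\langle b_i,u_i\rangle)$. Let $\mathcal I=\{i:g_i\ge\Gamma_i/4\}$. By Lemma 3(a),
$$i\notin\mathcal I\quad\Longrightarrow\quad\sigma_i=\eta\ \text{ and }\ \Gamma_i\le4f_i.\tag{19}$$

**The fluctuation caused by all steps.** The seminorm in Lemma 2 satisfies $\|y\|_*\le L^{-2}\|X^TT^Ty\|$. By (11) and (15),
$$\|\bar a_i\|_*\le\frac{f_i+3L+2F_i}{L^2}\le\frac{4\Gamma_i}L,\qquad\|e_l\|_*\le\frac2{L^2\tau}.\tag{20}$$
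So the hypothesis of Lemma 2 holds on $\mathcal I$.

**The effect of $\bar z$.** We have $\langle b_i,\bar z\rangle=w_{ij}-\langle b_i,(T-I)s_0\rangle/\sqrt n$. Applying (15) with $Y=s_0$, and then (11), gives
$$\zeta|\langle\bar a_i,\bar z\rangle|\le\zeta|w_{ij}|+\frac{3L}N+\zeta|r_{ij}|+\frac{2F_i}N\le\frac{4L\Gamma_i}{N_i}.\tag{21}$$
Also by (15), $\|\bar z-e_j\|_\infty\le2/(\tau\sqrt n)=1/\sqrt W$.

**Return to the original matrix.** Put $z=\gamma\odot\bar z$ and $\kappa=128L/\zeta$. Given $\theta\in\mathbb R^m$, apply Lemma 2 with $\bar\theta_i=\theta_i/(\kappa\sigma_i)$, and set $h=\kappa\,\gamma\odot\bar h$. Since $\gamma_j=1$, both $z-e_j$ and $h$ are supported on $S$. By (20) and $N\ge2$,
$$\|h\|_\infty+\|z-e_j\|_\infty\le\frac{128N}{\sqrt{LW}}+\frac1{\sqrt W}\le\frac N{\sqrt W}.\tag{22}$$
For $i\in\mathcal I$, Lemma 2 and (21) give
$$|\theta_i+\langle a_i,h\rangle|\ge\frac{\kappa\sigma_i\Gamma_i}{16N_i}\ge2\sigma_i|\langle\bar a_i,\bar z\rangle|=2|\langle a_i,z\rangle|.$$
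For $i\notin\mathcal I$, (19), (21) and (10) give $|\langle a_i,z\rangle|\le16\eta L\sqrt W/\zeta$. Thus every row satisfies
$$|\theta_i+\langle a_i,h\rangle|\ge2|\langle a_i,z\rangle|-32\eta L\sqrt W/\zeta.\tag{23}$$

The objects $S$, $j$ and $z$ depend on $\eta$ but not on $\theta$. Choose a sequence $\eta\to0$ along which $S$ and $j$ are constant and $z$ converges, which is possible by (22). For each $\theta$, pass to a further subsequence along which $h$ converges. The limits of (22) and (23) are the conditions of Definition 2. This proves Theorem 3. ∎

## V. Lower Bound for Gaussian Measurements

For Gaussian matrices, the second-moment approach of [2] gives a sharper bound when it is applied to signed signals with one nonzero entry per block.

**Theorem 4.** *There is an absolute constant $c>0$ such that the following holds for all $2\le k\le n$ and $R\ge1$. If $A$ has i.i.d. $N(0,1)$ entries and $m\le cRk^{3/2}\log(en/k)$, then with probability at least $2/3$, $A$ is not valid for $\mathcal X_k(R)$.*

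This improves (1) and removes its scaling assumptions. Under those assumptions, it matches the Gaussian upper bound of Section II-B up to a constant factor.

*Proof.* Put $s=\lfloor k/2\rfloor$, $B=\lfloor n/(2s)\rfloor$ and $t=R\sqrt s$. Then $m\le c'ts\log(2B)$, where $c'$ can be made arbitrarily small by the choice of $c$.

A given column has all its entries in $[-t,t]$ with probability at least $\exp(-2me^{-t^2/2})$. This is at least $n^{-O(c')}$, since $m\le c't^3\log n$. For small $c'$, one of the last $\lceil n/2\rceil$ columns has this property with probability at least $0.9$. Let $b$ be the first such column, and let $j$ be its index. By Markov's inequality, $\|b\|_1\le10m$ with conditional probability at least $0.9$. Condition on such $j$ and $b$.

Choose $s$ disjoint blocks of size $B$ among the first $\lfloor n/2\rfloor$ coordinates. Let $\mathcal Y$ be the set of vectors that have one entry $\pm R$ in each block and vanish elsewhere. For $x\in\mathcal Y$, let $E_x$ be the event that $|\langle a_i,x\rangle|>|b_i|$ for all $i$. On $E_x$, the signals $x$ and $x+e_j$ lie in $\mathcal X_k(R)$ and have the same measurements.

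Let $g\sim N(0,1)$ and $p_i=\Pr[|g|>|b_i|/t]$. As $|b_i|\le t$, we have $(1-p_i)/p_i\le3|b_i|/t$. The indicator of $\{|g|>|b_i|/t\}$ is even, so its Hermite expansion has no linear term. If $\varrho=\langle x,x'\rangle/t^2$, the two events for row $i$ therefore have covariance at most $\varrho^2p_i(1-p_i)$. Consequently,
$$\frac{\Pr[E_x\cap E_{x'}]}{\Pr[E_x]\Pr[E_{x'}]}\le\exp(30\varrho^2m/t)\le\exp\big(30c'\varrho^2s\log(2B)\big).\tag{24}$$

For independent uniform $x,x'\in\mathcal Y$, the variable $s\varrho$ is a sum of $s$ independent variables. Each has moment generating function
$$1+\frac{\cosh\lambda-1}B\le\exp\Big(\frac{2\lambda^2}{\log(2B)}\Big).$$
For $|\lambda|\ge\frac12\log(2B)$, this holds because the left side is at most $e^{|\lambda|}$. Otherwise it follows from $\cosh\lambda-1\le\lambda^2e^{|\lambda|}/2$.

Using $e^{y^2/2}=\mathbb Ee^{yg}$, we see that the average of (24) over $x,x'$ is at most $\mathbb Ee^{120c'g^2}=(1-240c')^{-1/2}$. All the $E_x$ have the same probability, so the second-moment inequality gives
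$$\Pr\Big[\bigcup_xE_x\Big]\ge\sqrt{1-240c'}\ge0.9.$$
Since $0.9^3>2/3$, the theorem follows. ∎

## VI. Upper Bound for Binary Signals

The cancellation in Theorem 2 requires small changes to the nonzero entries of a signal. Binary signals do not allow such changes, and for them the counting bound is tight up to logarithmic factors.

**Theorem 5.** *For $2\le k\le n$, there is a real matrix $A$ with $O(k\log k\log n)$ rows such that $x\mapsto\mathrm{sign}(Ax)$ is injective on $\{x\in\{0,1\}^n:\|x\|_0\le k\}$.*

*Proof.* For each $t\in\{1,2,4,\dots\}$ with $t<2k$, take the expander matrix $G$ of Section II-A. For each of its rows $G_i$, include the rows
$$G_i-\frac q{2k}\mathbf 1,\qquad q=1,\dots,\lfloor8k/t\rfloor+1.\tag{25}$$
Each $t$ contributes $O(k\log n)$ rows. Also include the row $-\mathbf 1$, which identifies the zero signal.

Let $x\ne y$ be nonzero signals in the class, with $\|x\|_0\le\|y\|_0$. Put $U=\mathrm{supp}(y)\setminus\mathrm{supp}(x)$ and $s=|U|\ge1$. Use the matrix $G$ with $t/2<s\le t$, and let $\mathcal N$ be the set of its rows that meet $U$. Then $|\mathcal N|\ge\frac{15}{16}ds$. If $U'$ is disjoint from $U$ and $|U'|\le s$, expansion of $U\cup U'$ gives
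$$\sum_{i\in\mathcal N}(G\mathbf 1_{U'})_i\le\frac{d\,|U\cup U'|}{16}\le\frac{ds}8.\tag{26}$$

Write $\bar x=x/\|x\|_0$ and $\bar y=y/\|y\|_0$. Then
$$\|y\|_0(\bar y-\bar x)=\mathbf 1_U-w,$$
where $w\ge0$ is supported on $\mathrm{supp}(x)$ and $\|w\|_1=s$. Let $U_0$ index the $s$ largest nonzero entries of $w$, or all of them if there are fewer. Let $w'$ be $w$ with these entries set to zero. Since $0\le w'\le1$ and $\|w'\|_1\le s$, the vector $w'$ is a convex combination of indicators to which (26) applies.

We discard three groups of rows from $\mathcal N$:

- the rows that meet $U_0$, of which there are at most $ds/8$ by (26);
- the rows with $(Gw')_i\ge1/2$, of which there are at most $ds/4$ by (26);
- the rows with $(G\bar x)_i>4/t$, of which there are at most $dt/4\le ds/2$, since $\|G\bar x\|_1=d$.

These total at most $\frac78ds<|\mathcal N|$, so some row $i$ remains. It satisfies $0\le(G\bar x)_i\le4/t$ and $(G\bar y)_i>(G\bar x)_i+\frac1{2k}$. For $q=\lfloor2k(G\bar x)_i\rfloor+1$, the row (25) has negative inner product with $x$ and positive inner product with $y$. ∎
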